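\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{res}[prop]{Result}
\newtheorem{dis}[prop]{Discussion}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\hatphi}{\widehat{\phi}}
\newcommand{\pf}{\noindent\textsl{Proof. }}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Immersed boundary kernels of arbitrary width\\ and their Gaussian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every even $N\ge 8$, there is a nonnegative kernel of width $N$ and class $C^{N-3}$ that satisfies Peskin's moment, even--odd and sum-of-squares postulates. This continues the known four-point and six-point kernels. After rescaling, the new kernels converge to a Gaussian, which answers a question of Bao, Donev, Griffith, McQueen and Peskin. We also show that the Gaussian limit can fail once two derivatives are given up.
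\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General}

This paper concerns the {\bf kernels}, or discrete delta functions, of the immersed boundary method \cite{P}. The method couples a moving structure to a fluid on a fixed grid. A tensor product of one univariate function $\phi$ spreads forces to the grid and interpolates velocities from it. Peskin derives $\phi$ from a short list of postulates, which we now recall.

Throughout, the {\bf width} $N\ge3$ is an integer, written as
$$N=m+1+\eps,\qquad m\ \hbox{even},\quad \eps\in\{0,1\}.$$
Thus $\eps=1$ exactly when $N$ is even.

\medskip\noindent{\bf Definition.}
A {\bf Peskin kernel of width $N$} is a continuous even function $\phi:\R\to\R$ that vanishes for $|r|\ge N/2$ and satisfies, for all $r\in\R$,
\begin{align}
\sum_{j\in\Z}(r-j)^i\phi(r-j)&=K_i,\qquad i=0,\ldots,m-1,\tag{P1}\\
\sum_{j\in\Z}(-1)^j\phi(r-j)&=0\qquad\hbox{(required only if $N$ is even)},\tag{P2}\\
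\sum_{j\in\Z}\phi(r-j)^2&=C,\tag{P3}
\end{align}
where $K_0=1$, and $K_1,\ldots,K_{m-1}$ and $C$ are constants.

\medskip
These are the {\bf moment}, {\bf even--odd} and {\bf sum-of-squares} conditions. The odd moments vanish by symmetry, and the even moments $K_2,\ldots,K_{m-2}$ are not prescribed. Condition (P3), the only nonlinear one, says that the self-interaction of a point of the structure does not depend on its position relative to the grid.

The three-point kernel of \cite{RPB} and the four-point kernel of \cite{P} are nonnegative and of class $C^1$. For larger $N$, setting the free moments to zero leads to the {\it standard} kernels, a family due to Stockie; see \cite{St}, \cite{LM}, \cite{CP}. These change sign, and the standard six-point kernel is again only $C^1$. Bao, Kaye and Peskin \cite{BKP} found that one special value of $K_2$ makes the six-point kernel nonnegative and of class $C^3$. A five-point analogue appears in \cite{BKKP}. The extra derivatives are used in divergence-free interpolation \cite{BDGMP} and in convergence proofs \cite{MP}.

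\subsection{Motivation}

The kernels of \cite{BKP} and \cite{BKKP} were found by explicit calculation, and they suggest an infinite family. We list the questions that this raises, together with our answers.

\begin{dis}\label{dis}\rm
{\bf (1)} There are $m/2-1$ free moments. One hopes to spend them on removing the jumps in the derivatives of orders $2,4,\ldots,m-2$, and so to reach the class $C^{m-1}$. This is a system of quadratic equations. A solution is useful only if it is real, keeps a certain discriminant nonnegative on an interval, and gives a nonnegative kernel. To our knowledge this had been achieved only for $N\le6$. Theorem~\ref{main} achieves it for every even $N\ge8$ and every odd $N\ge13$. The kernels we obtain are singled out by an interlacing property of the zeros of $\hatphi$, and we call them {\it principal}.

{\bf (2)} B-splines of increasing order tend to a Gaussian (see, e.g., \cite{UAE}). Bao, Donev, Griffith, McQueen and Peskin \cite{BDGMP} ask whether the same holds for the family with nonzero even moments that begins with the four-point kernel and the six-point kernel of \cite{BKP}. Theorem~\ref{gauss} gives a positive answer for every sequence of principal kernels. The convergence is uniform, at the rate $1/N$, and extends to all derivatives.

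{\bf (3)} The postulates leave free parameters, so the question in (2) depends on how these are chosen. Positivity is not enough to decide it. In \S\ref{example} we construct nonnegative Peskin kernels of class $C^{m-3}$ whose limit has two humps.

{\bf (4)} Two further observations in \cite{BKP} and \cite{BKKP} were left unexplained. The kernels always have one more derivative than was imposed, and the new ones are much closer to being translation invariant than the standard ones. Proposition~\ref{extra} explains the first under a nondegeneracy condition. Proposition~\ref{invariance} shows that the defect of translation invariance is $O((2/\pi)^{2N})$.

{\bf (5)} We do not prove that the principal kernel of a given width is unique, nor that every Peskin kernel of class $C^{m-1}$ is principal. We do show that the zeros of principal kernels have a unique limit (Proposition~\ref{zeros}). Among odd widths, our estimates miss $7$, $9$ and $11$.
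\end{dis}

\subsection{Layout of this article}

In \S\ref{prelude} we pass to the Fourier domain. There the linear postulates are Strang--Fix conditions, which prescribe all but one sequence of zeros of $\hatphi$. We take that sequence as the unknown. If it interlaces with the odd multiples of $\pi$, then $\phi$ is automatically nonnegative.

Section~\ref{existsec} contains the existence theorem. Each Fourier coefficient of the left side of (P3) changes sign as one particular zero crosses its interval, wherever the other zeros are. The estimate behind this is proved in \S\ref{signsec}, and a fixed point argument in \S\ref{fixsec} makes all the coefficients vanish at once. Smoothness is treated in \S\ref{smoothsec}.

Section~\ref{limitsec} is devoted to the limit $N\to\infty$.

\section{\label{prelude}Kernels on the Fourier domain: a prelude}

We first rewrite the postulates in terms of $\hatphi(\xi):=\int\phi(r)e^{-i\xi r}dr$. We then introduce the candidates among which the kernels will be found.

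\subsection{The postulates as conditions on zeros}

Let $B_n$ be the centered B-spline of order $n$, so that $\widehat B_n(\xi)=(\sin(\xi/2)/(\xi/2))^n$. The central mean and difference are
$$\mu f:=\tfrac12\big(f(\cdot+\tfrac12)+f(\cdot-\tfrac12)\big),\qquad
\delta f:=f(\cdot+\tfrac12)-f(\cdot-\tfrac12).$$
We use the frequency variable $x=\xi/\pi$, and abbreviate
$$s=s(x):=\sin(\pi x/2),\qquad c=c(x):=\cos(\pi x/2).$$
The following is classical. It is obtained by computing the Fourier coefficients of the periodic functions in (P1)--(P3).

\begin{res}[\cite{Sch}, \cite{SF}; see also \cite{LM}]\label{sf}
Let $\phi$ be even, continuous and compactly supported, with $\hatphi(0)=1$.
\begin{enumerate}
\item {\rm(P1)} holds if and only if $\hatphi$ has a zero of order at least $m$ at each point of $2\pi\Z\setminus0$. In that case $K_i=\int r^i\phi(r)\,dr$.
\item {\rm(P2)} holds if and only if $\hatphi$ vanishes at the odd multiples of $\pi$.
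\item {\rm(P3)} holds if and only if $\int_\R\hatphi(\pi x)\,\hatphi(\pi(2k-x))\,dx=0$ for all $k\ge1$.
\end{enumerate}
\end{res}

By the first two parts and the Paley--Wiener--Schwartz theorem, every Peskin kernel has the form $\mu^\eps B_m*\eta$, with $\eta$ a distribution supported in $[-\frac12,\frac12]$. We parametrize $\eta$ by the zeros of its Fourier transform. Set
$$\calZ:=\prod_{k\ge1}[2k-1,2k+1],\qquad
E_z(x):=\prod_{k\ge1}\Big(1-\frac{x^2}{z_k^2}\Big),\quad z\in\calZ,$$
and define $\phi_z$ by
\begin{equation}\label{defphi}
\hatphi_z(\pi x):=c^\eps\Big(\frac{2s}{\pi x}\Big)^mE_z(x).
\end{equation}
The set $\calZ$ is convex, and compact in the product topology. The map $z\mapsto E_z$ is continuous with respect to locally uniform convergence.

\medskip\noindent{\bf Definition.} A Peskin kernel is {\bf principal} if it equals $\phi_z$ for some $z\in\calZ$.

\medskip\noindent{\bf Remark.}
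The three-point and four-point kernels have $\eta(r)=\frac12(1-3r^2)^{-3/2}$ and $\eta(r)=2(2-4r^2)^{-3/2}$, respectively. P\'olya \cite{Po} proved that, if $\eta$ is even, positive and strictly increasing in $|r|$ on $[-\frac12,\frac12]$, then $\widehat\eta(\pi\,\cdot)$ has only real zeros, and its positive zeros lie one in each interval $(2k-1,2k+1)$. Hence both kernels are principal. Numerical evaluation of the formula in \cite{BKP} indicates the same monotonicity for the six-point kernel, with $\eta$ rising from about $0.48$ to about $3.3$. We do not use this observation.

\subsection{Interlacing and positivity}

Let $\calA:=\{1,3,5,\ldots\}\cup\{\infty\}$, and
$$\ell_\gamma(x):=1-\frac x\gamma,\qquad
p_a:=\frac1{\ell_a\ell_{-a}}=\frac12\Big(\frac1{\ell_a}+\frac1{\ell_{-a}}\Big),\quad a\in\calA,$$
with $\ell_{\pm\infty}:=1$. The next lemma is an instance of the partial fraction method of Hurwitz and P\'olya; see \cite{Po}, \cite{ChP}.

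\begin{lem}\label{partial}
For each $z\in\calZ$ there are $\lambda_a\ge0$, $a\in\calA$, with sum $1$, such that
$$H_z:=\frac{E_z}{c}=\sum_{a\in\calA}\lambda_ap_a .$$
\end{lem}

\pf Put $a_j:=2j-1$. Then $H_z$ is the limit of the rational functions
$$\prod_{j\le n}\frac{1-x^2/z_j^2}{1-x^2/a_j^2}
=\prod_{j\le n}\frac{a_j^2}{z_j^2}
+\sum_{j\le n}\Big[\Big(1-\frac{a_j^2}{z_j^2}\Big)
\prod_{i\le n,\ i\ne j}\frac{1-a_j^2/z_i^2}{1-a_j^2/a_i^2}\Big]\,p_{a_j}(x).$$
Since $a_i\le z_i\le a_{i+1}$, each quotient in the brackets is nonnegative. Setting $x=0$ shows that the coefficients form a probability measure on the compact space $\calA$. When $x$ is not an odd integer, $a\mapsto p_a(x)$ is continuous on $\calA$. It remains to pass to a weakly convergent subsequence of these measures.
\eop

\begin{prop}\label{positive}
Let $m\ge4$ and $z\in\calZ$. Then $\phi_z=\mu^\eps B_{m-1}*\rho_z$, where $\rho_z$ is the probability density that vanishes outside $[-1,1]$ and equals
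\begin{equation}\label{rho}
\rho_z(r)=\frac12\Big(1+\sum_{a<\infty}\lambda_a\cos(a\pi r)\Big),\qquad |r|\le1 .
\end{equation}
In particular, $\phi_z$ is even, nonnegative and of class $C^{m-2}$. It vanishes for $|r|\ge N/2$ and satisfies {\rm(P1)}, and also {\rm(P2)} if $N$ is even.
\end{prop}

\pf For odd $a$, the function $\frac12(1+\cos a\pi r)$ on $[-1,1]$ is a probability density. Its Fourier transform at $\pi x$ is
$$\frac{\sin\pi x}{\pi x}\,p_a(x)=\frac{2s}{\pi x}\,c\,p_a(x).$$
The constant $\frac12$ plays the same role for $a=\infty$. By Lemma~\ref{partial}, $\widehat\rho_z(\pi x)=\frac{2s}{\pi x}E_z(x)$, which gives the factorization. The derivative $\phi_z^{(m-1)}=\mu^\eps\delta^{m-1}\rho_z$ is bounded, so $\phi_z\in C^{m-2}$. The postulates follow from (\ref{defphi}) and Result~\ref{sf}.
\eop

We also need size estimates that are uniform in the position of the pole.

\begin{lem}\label{size}
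Let $\gamma$ be an odd integer, $a\in\calA$, and $x\in\R$. Then
$$|c/\ell_\gamma|\le\sqrt{3+\pi^2x^2/4},\qquad |c\,p_a|\le\sqrt{3+\pi^2x^2/16}.$$
Hence $|E_z(x)|\le 2+|x|$ for all $z\in\calZ$, and
\begin{equation}\label{size2}
|c/\ell_\gamma|\le1.8\,|x|,\qquad |c\,p_a|\le1.17\,|x|\qquad\hbox{for }|x|\ge2 .
\end{equation}
If $x\ge2$ and $\gamma\ne a$, then also
\begin{equation}\label{size3}
|c\,p_a/\ell_\gamma|\le1.8\,x^2 .
\end{equation}
\end{lem}

\pf We may take $x\ge0$. Then
\begin{equation}\label{crude}
|1/\ell_\gamma|\le1+\frac{x}{|x-\gamma|},\qquad |p_a|\le1+\frac{x}{2|x-a|}.
\end{equation}
Moreover, $|c|=|\sin\theta|$ with $\theta:=\pi|x-\gamma|/2$, and likewise with a finite $a$ in place of $\gamma$. For all $\theta>0$ we have $(\frac13+\theta^{-2})\sin^2\theta\le1$. This is obvious for $\theta\ge\pi$, and for $\theta<\pi$ it holds because the Laurent series $\csc^2\theta=\theta^{-2}+\frac13+\cdots$ has nonnegative coefficients. By Cauchy--Schwarz,
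$$|\sin\theta|\,(1+A/\theta)\le\sqrt{3+A^2}.$$
The choices $A=\pi x/2$ and $A=\pi x/4$ give the first two bounds, and (\ref{size2}) follows.

If $\gamma\ne a$, then $|x-a|\ge1$ or $|x-\gamma|\ge1$. For $x\ge2$, (\ref{crude}) then gives $|p_a|\le x$ or $|1/\ell_\gamma|\le1.5\,x$. In either case (\ref{size2}) yields (\ref{size3}).
\eop

\section{\label{existsec}Principal kernels: existence and smoothness}

In view of Proposition~\ref{positive}, existence comes down to choosing $z\in\calZ$ so that (P3) holds. We call $N$ {\bf admissible} if it is even and at least $8$, or odd and at least $13$. Equivalently, $\eps=1$ and $m\ge6$, or $\eps=0$ and $m\ge12$.

\begin{thm}\label{main}
For every admissible $N$ there is a principal Peskin kernel of width $N$. Every such kernel is nonnegative, and is of class $C^{m-1}$ but not $C^m$. Between consecutive points of $N/2+\Z$, it is the sum of a polynomial and a constant multiple of the square root of a positive polynomial.
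\end{thm}

Together with \cite{P} and \cite{BKP}, this gives a nonnegative Peskin kernel of class $C^{N-3}$ for every even $N\ge4$. The existence and the smoothness both rest on one inequality, which we prove first.

\subsection{\label{signsec}The sign lemma}

For $k\in\N\cup\{\infty\}$, let
$$q=q(x):=1-\frac{x}{2k}.$$
Note that $q\ge\frac12$ for $x\le k$.

\begin{lem}\label{sign}
Let $N$ be admissible, let $a\in\calA$, and let $k$ and $h$ be of one of the following two types:
\begin{description}
\item{\rm(I)} $k\in\N$ and $\displaystyle h=\frac{\ell_\beta\,\ell_{4k-\beta}}{\ell_\alpha\,\ell_{4k-\alpha}}$, where $\beta=\pm1$ and $\alpha\le2k-1$ is an odd integer;
\item{\rm(II)} $k=\infty$ and $h(x)=\cos(\pi rx)/c(x)$, where $|r|\le\frac12$.
\end{description}
Then
$$\int_{-\infty}^kF\,dx>0,\qquad\hbox{where}\quad F:=\Big(\frac{s^2}{xq}\Big)^mc^{2+2\eps}\,p_a\,h .$$
\end{lem}

The poles of $p_ah$ in the range of integration are odd integers and have order at most two, so $c^2$ cancels them. The proof shows that the contribution of $(-1,1)$, where $F\ge0$, outweighs all the rest.

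\medskip
\pf Put $u(x):=s^2/|x|$. For type (I), put $\chi:=\ell_{4k-\beta}/\ell_{4k-\alpha}$. Since $4k-\beta\ge3$ and $4k-\alpha\ge2k+1$, the function $\chi$ is positive for $x\le k$.

\smallskip
{\it Step 1: the interval $(-1,1)$.} Let $0<x<1$. Then $F(\pm x)>0$ and $p_a(x)\ge1$. For type (I),
$$h(x)h(-x)\ge(1-x^2)\Big(1-\frac{x^2}{(4k-\beta)^2}\Big)\ge(1-x^2)\,q(x)q(-x).$$
For type (II), $h(\pm x)\ge1$. Since $q(x)q(-x)\le1$, the inequality of arithmetic and geometric means gives, in both cases,
\begin{equation}\label{amgm}
F(x)+F(-x)\ge2\,u^mc^{2+2\eps}\sqrt{1-x^2}.
\end{equation}

{\it Step 2: reflection about $\pm1$.} Let $0<t<1$ and $\Lambda:=(1+t)/(1-t)$. We claim that
\begin{equation}\label{reflect}
|F(\pm(1+t))|\le\Lambda^{2-2m/3}F(\pm(1-t))\le\Lambda^{-2}F(\pm(1-t)),
\end{equation}
where the sign $+$ is considered only for $k\ge2$. By the convexity of $\operatorname{artanh}$,
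$$\frac{j+t}{j-t}\le\Lambda^{1/j},\qquad j\ge1.$$
We follow each factor of $|F|$ as $x$ moves from $\pm(1-t)$ to $\pm(1+t)$. The factors $s^2$ and $c^2$ return to their values. The factor $|x|^{-m}$ is multiplied by $\Lambda^{-m}$, and $q^{-m}$ by at most $\Lambda^{m/3}$.

For odd $\gamma$, the factor $|\ell_\gamma|$ is multiplied by a number in $[\Lambda^{-1/2},\Lambda^{1/2}]$. This number is at most $1$ if $\gamma$ has the sign of $x$, and at least $1$ otherwise. Hence each of the four functions $|p_a|$, $|\ell_\beta|$, $|1/\ell_\alpha|$ and $\chi$ is multiplied by at most $\Lambda^{1/2}$. This proves (\ref{reflect}) for type (I). For type (II), it is enough to add that $|\cos\pi r(1+t)|\le\cos\pi r(1-t)$.

With $x=1-t$ we have $1-\Lambda^{-2}=4(1-x)/(2-x)^2$. Thus (\ref{amgm}) and (\ref{reflect}) give
\begin{equation}\label{central}
\int_{-2}^{\min(2,k)}F\,dx\ \ge\ \int_0^1u^{m-6}c^{2\eps-2}M\,dx,\qquad
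M:=8\,u^6c^4\,\frac{(1-x)\sqrt{1-x^2}}{(2-x)^2}.
\end{equation}
On $(0,1)$,
$$(\log u)''=-\frac{\pi^2}{2s^2}+\frac1{x^2}\le-\frac1{x^2}.$$
The functions $c$, $\sqrt{1-x^2}$ and $(1-x)/(2-x)^2$ are log-concave there as well, hence so is $M$. The following values are rounded down.
$$\begin{array}{c|ccccc}
x&0.3&0.4&0.5&0.6&0.7\\ \hline
u(x)&0.687&0.863&1&1.090&1.134\\
M(x)&0.122&0.305&0.384&0.262&0.091
\end{array}$$
The mean of a log-concave function over an interval is at least the geometric mean of its end values. Therefore the integrals of $M$ over the four intervals of the table are at least
\begin{equation}\label{pieces}
0.0192,\qquad0.0342,\qquad0.0317,\qquad0.0154,
\end{equation}
and their sum exceeds $0.1$.

\smallskip
{\it Step 3: the tails.} Let $T$ be the integral of $\max(-F,0)$ over $\{x\le k:\ |x|>2\}$. We claim that
\begin{equation}\label{tail}
T\le0.095\cdot14^{1-\eps}\,(2/3)^{m-6}.
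\end{equation}
On this set, $|s^2/(xq)|\le\frac23$. This is clear for $x<-2$ and for $3\le x\le k$. For $2<x\le3\le k$ it follows from
$$xq\ge\tfrac32\big(1-(3-x)^2/9\big),\qquad s^2\le1-(3-x)^2.$$
It is therefore enough to prove (\ref{tail}) with $m$ replaced by $6$. We take $\eps=1$ first. Over any interval $[j,j+1]$, $j\in\Z$,
\begin{equation}\label{means}
\int s^{12}c^2\,dx=\frac{33}{2048},\qquad\int s^{12}|c|^3\,dx=\frac4{195\pi}.
\end{equation}

Consider type (I). For $x=-y<-2$ we have $\chi\le q$, $q\ge1$ and $|\ell_\beta|\le y+1$. So (\ref{size2}) gives $|F|\le2.11\,s^{12}c^2(y+1)/y^4$, and the left tail contributes at most
\begin{equation}\label{left}
2.11\cdot\frac{33}{2048}\sum_{j\ge2}\frac{j+1}{j^4}<0.01 .
\end{equation}
For type (II), $|ch|\le1$. Then (\ref{left}) bounds each of the two tails, and that case is finished.

It remains to treat $2<x\le k$ for type (I), with $k\ge3$. There
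$$\chi\le\frac{1-x/(4k+1)}{1-x/(2k+1)}\le\frac{(3k+1)(2k+1)}{(4k+1)(k+1)}\le\frac32 .$$
Put
$$f(x):=\frac{x-1}{x^4q^6},\qquad\Sigma:=\sum_{j=2}^{k-1}\max_{[j,j+1]}f .$$
We show that $\Sigma\le1.6$. The function $x^{-3}q^{-6}$ is log-convex. Its value at $k$ is $64/k^3$, and its value at $k/2$ is smaller. Hence $f\le64(k-1)/k^4$ on $[k/2,k]$. For $k\le5$ this bound holds on all of $[2,k]$; when $k=5$, the value of $x^{-3}q^{-6}$ at $2$ is less than $0.48<64/125$. Thus
$$\Sigma\le\frac{64(k-1)(k-2)}{k^4}\le\frac{128}{81}<1.6,\qquad k=3,4,5 .$$
For $k\ge6$ we use $q^{-6}\le(4/3)^6<5.62$ on $[2,k/2]$, and obtain
$$\Sigma\le5.62\sum_{j\ge2}\frac{j-1}{j^4}+\frac{k+1}2\cdot\frac{64(k-1)}{k^4}
\le0.68+\frac{32}{36}<1.6 .$$

If $\beta=1$, then (\ref{size2}) gives $|F|\le\frac32\cdot2.11\,s^{12}c^2f$. The right tail then contributes at most
$$\frac32\cdot2.11\cdot\frac{33}{2048}\cdot1.6<0.085 .$$
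If $\beta=-1$, then $F$ has the sign of $\ell_a\ell_\alpha$, so it can be negative only when $\alpha\ne a$. In that case (\ref{size3}) and $x+1\le3(x-1)$ give $|F|\le\frac32\cdot1.8\cdot3\,s^{12}|c|^3f$. The right tail then contributes at most
$$\frac32\cdot1.8\cdot3\cdot\frac4{195\pi}\cdot1.6<0.085 .$$
Adding (\ref{left}) proves (\ref{tail}) for $\eps=1$. For $\eps=0$, the integrands in (\ref{means}) lose the factor $c^2$. This multiplies the two integrals by $14$ and $7.5$, respectively, and (\ref{tail}) follows.

\smallskip
{\it Step 4: comparison.} Let $\eps=1$ and $m\ge6$. Since $u\ge0.68$ on $[0.3,0.7]$, the integral in (\ref{central}) is at least $0.1\cdot0.68^{m-6}$, and this exceeds the bound in (\ref{tail}).

Let $\eps=0$ and $m\ge12$. Then $u^{m-6}c^{-2}$ is at least $2$ on $[0.5,0.6]$, and at least $4.8$ on $[0.6,0.7]$. By (\ref{pieces}), the integral in (\ref{central}) exceeds $0.137$, while (\ref{tail}) gives $T<0.117$.
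\eop

\subsection{\label{fixsec}The sum-of-squares condition}

For $k\in\N$ and $z\in\calZ$, define
\begin{equation}\label{gamma}
\Gamma_k(z):=\int_{-\infty}^k\Big(\frac{s^2}{xq}\Big)^mc^{2+2\eps}H_z(x)\,H_z(2k-x)\,dx .
\end{equation}
We have $s(2k-x)^m=s(x)^m$ and $c(2k-x)=(-1)^kc(x)$. By (\ref{defphi}) and the symmetry about $x=k$,
$$\int_\R\hatphi_z(\pi x)\,\hatphi_z(\pi(2k-x))\,dx
=2\,(-1)^{k(1+\eps)}\Big(\frac2\pi\Big)^{2m}(2k)^{-m}\,\Gamma_k(z).$$
Hence $\phi_z$ is a Peskin kernel if and only if $\Gamma_k(z)=0$ for all $k\ge1$. Each $\Gamma_k$ is continuous on $\calZ$, by Lemma~\ref{size} and dominated convergence.

\begin{prop}\label{faces}
Let $N$ be admissible and $z\in\calZ$. If $z_k=2k-1$, then $\Gamma_k(z)>0$. If $z_k=2k+1$, then $\Gamma_k(z)<0$.
\end{prop}

\pf Write $z_k=b=2k-\beta$, with $\beta=\pm1$. Since $E_z(b)=0$, the function $H_z$ has no pole at $b$, so $\lambda_b=0$ in Lemma~\ref{partial}. On $(2k-1,2k+1)$, the $k$th factor of
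$$H_z(\zeta)=\prod_{j\ge1}\frac{1-\zeta^2/z_j^2}{1-\zeta^2/(2j-1)^2}$$
has the sign of $\beta$, and all other factors are positive. Thus $\beta H_z(2k)>0$ and $\beta H_z(b)\ge0$.

We expand $H_z$ about $b$:
$$\beta H_z(\zeta)=\beta H_z(b)+\sum_{a'\ne b,\infty}\lambda_{a'}\,
\frac{\beta\,a'^2(\zeta^2-b^2)}{(a'^2-\zeta^2)(a'^2-b^2)} .$$
Every term is nonnegative at $\zeta=2k$, because $\beta(4k^2-b^2)>0$ and $a'$ does not lie between $b$ and $2k$. With $\zeta=2k-x$, the term of index $a'$ is therefore a nonnegative multiple of
$$\frac{(\zeta^2-b^2)(4k^2-a'^2)}{(4k^2-b^2)(\zeta^2-a'^2)}
=\frac{\ell_\beta\,\ell_{4k-\beta}}{\ell_\alpha\,\ell_{4k-\alpha}}(x)=:h_\alpha(x),
\qquad\alpha:=2k-a' .$$
The constant term is a nonnegative multiple of $h_\beta=1$. Since $h_\alpha(0)=1$, we obtain
$$\beta H_z(2k-x)=\sum_\alpha d_\alpha h_\alpha(x),\qquad d_\alpha\ge0,\qquad
\sum_\alpha d_\alpha=\beta H_z(2k)>0 .$$
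Insert this and $H_z(x)=\sum_a\lambda_ap_a(x)$ in (\ref{gamma}). By Lemma~\ref{size}, $|c^2p_ah_\alpha|\le{\rm const}\,(1+|x|)^3$ for $x\le k$, uniformly in $a$ and $\alpha$, so we may integrate term by term. Each of the resulting integrals is positive by Lemma~\ref{sign}. Hence $\beta\Gamma_k(z)>0$.
\eop

\noindent\textsl{Proof of Theorem~\ref{main}: existence. }
We use the argument of the Poincar\'e--Miranda theorem \cite{Mi}. Map $z\in\calZ$ to the sequence whose $k$th term is the point of $[2k-1,2k+1]$ nearest to $z_k+\Gamma_k(z)$. This is a continuous map of $\calZ$ into itself, so it has a fixed point $z$ by the Schauder--Tychonoff theorem.

By Proposition~\ref{faces}, no coordinate of a fixed point is an endpoint of its interval. Hence $\Gamma_k(z)=0$ for all $k$, and $\phi_z$ is a Peskin kernel. It is nonnegative by Proposition~\ref{positive}.
\eop

\subsection{\label{smoothsec}Derivatives of odd order are free}

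\noindent{\bf Definition.} A Peskin kernel $\phi$ is {\bf nondegenerate} if $G:=\mu^\eps\delta^m\phi$ has no zero in $[-\frac12,\frac12]$.

\medskip
Part (a) below is the usual derivation of these kernels \cite{P}, \cite{BKP}, written for general $N$. Part (b) shows, in particular, that every nondegenerate kernel is $C^1$.

\begin{prop}\label{extra}
Let $\phi$ be a nondegenerate Peskin kernel.
\begin{description}
\item{\rm(a)} On each closed interval between consecutive points of $N/2+\Z$, $\phi$ is the sum of a polynomial and a constant multiple of the square root of a positive polynomial.
\item{\rm(b)} If $n$ is odd and $\phi\in C^{n-1}$, then $\phi\in C^n$.
\end{description}
\end{prop}

\pf Call a finite sequence, indexed by equally spaced points, {\it null} if its moments of orders less than $m$ vanish and, when $\eps=1$, so does its alternating sum. This means that its generating polynomial is divisible by $(1-t)^m(1+t)^\eps$.

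(a) For $|r|\le\frac12$, let $\Phi(r)\in\R^N$ have the entries $\phi(r+j)$, $j=-\frac{N-1}2,\ldots,\frac{N-1}2$. The null vectors in $\R^N$ are the multiples of the coefficient vector $v$ of $\mu^\eps\delta^m$, and $v\cdot\Phi=G$. Conditions (P1) and (P2) form a linear system for $\Phi(r)$, with a constant matrix and a right side that is polynomial in $r$. Therefore
$$\Phi=P+G\,v/|v|^2,$$
with $P$ a vector of polynomials orthogonal to $v$. By (P3), $G^2=|v|^2(C-|P|^2)$. Since $G$ is continuous and has no zero, (a) follows.

(b) By (a), $\phi^{(n)}$ has finite jumps $J_y$ at $y=-N/2,\ldots,N/2$, and is continuous elsewhere. Differentiate (P1) and (P2) $n$ times and take jumps. The lower derivatives are continuous, so the sequence $(J_y)$ is null. Since $\phi^{(n)}$ is odd, $J_{-y}=J_y$. The generating polynomial of $(J_y)$ is thus palindromic and of degree at most $m+\eps+1$, and so it is a multiple of $(1-t)^m(1+t)^{\eps+1}$. In other words, $(J_y)$ is $\kappa$ times the coefficient sequence of $\mu^{1+\eps}\delta^m$, for some $\kappa\in\R$.

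The same operation applied to (P3) gives
$$0=\sum_yJ_y\,\phi(y)=\kappa\,(\mu G)(0)=\kappa\,G(\tfrac12).$$
Hence $\kappa=0$.
\eop

\noindent\textsl{Proof of Theorem~\ref{main}: smoothness. }
Let $\phi=\phi_z$ be a Peskin kernel of admissible width. By Fourier inversion,
\begin{equation}\label{G}
G(r)=\frac{(-1)^{m/2}}2\Big(\frac4\pi\Big)^m\int_\R\Big(\frac{s^2}x\Big)^mc^{2+2\eps}\,H_z(x)\,\frac{\cos\pi rx}{c}\,dx .
\end{equation}
By Lemma~\ref{partial} and type (II) of Lemma~\ref{sign}, the integral is positive for $|r|\le\frac12$. So $\phi$ is nondegenerate. Since $\phi\in C^{m-2}$ and $m-1$ is odd, Proposition~\ref{extra} gives $\phi\in C^{m-1}$, as well as the stated form of the pieces.

Suppose that $\phi\in C^m$. Then $\phi\in C^{m+1}$, again by Proposition~\ref{extra}, and so $\phi^{(m-1)}(N/2-y)=o(y^2)$ as $y\to0$. On the other hand, (\ref{rho}) shows that, for $0<y<1$,
$$2^{\eps+1}|\phi^{(m-1)}(N/2-y)|=2\rho_z(1-y)=\lambda_\infty+\sum_{a<\infty}\lambda_a(1-\cos a\pi y).$$
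All the terms are nonnegative, and some $\lambda_a$ is positive. So the right side is not $o(y^2)$, a contradiction.
\eop

\section{\label{limitsec}Kernels of large width}

We now let $N\to\infty$. The Gaussian limit and the approximate translation invariance hold uniformly for all $z\in\calZ$. Hence they hold for every choice of principal kernels. We close with an example in which the limit is not Gaussian.

\subsection{The Gaussian limit}

Let $g(y):=(2\pi)^{-1/2}e^{-y^2/2}$.

\begin{thm}\label{gauss}
Let $\phi=\phi_z$, $z\in\calZ$; in particular, $\phi$ may be any principal kernel. Its second moment $K$ satisfies
\begin{equation}\label{variance}
K=\frac m{12}+\frac\eps4+\frac2{\pi^2}\sum_{k\ge1}\frac1{z_k^2},\qquad
\frac14-\frac2{\pi^2}\le K-\frac m{12}-\frac\eps4\le\frac14 .
\end{equation}
For every fixed $n\ge0$, and uniformly in $z$,
$$\sup_{y\in\R}\Big|\frac{d^n}{dy^n}\Big(\sqrt K\,\phi(\sqrt K\,y)-g(y)\Big)\Big|=O(1/N),\qquad N\to\infty .$$
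\end{thm}

\pf By (\ref{defphi}), $\hatphi(\xi)=\prod_j(1-\xi^2/\xi_j^2)$, with all $\xi_j\ge\pi$. Hence $K=2\sum_j\xi_j^{-2}$. This gives (\ref{variance}), since $\sum(2k-1)^{-2}=\pi^2/8$.

For $|\xi|\le1$,
$$0\le-\log\hatphi(\xi)-K\xi^2/2\le\sum_j\xi^4/\xi_j^4\le K\xi^4 .$$
Therefore
$$\big|\hatphi(t/\sqrt K)-e^{-t^2/2}\big|\le K^{-1}t^4e^{-t^2/2},\qquad|t|\le\sqrt K .$$
For $|\xi|\ge1$, Proposition~\ref{positive} gives
$$|\hatphi(\xi)|\le|\widehat B_{m-1}(\xi)|\le\min(0.96,\,2/|\xi|)^{m-1}.$$
So the integrals of $|t|^n|\hatphi(t/\sqrt K)|$ and of $|t|^ne^{-t^2/2}$ over $|t|\ge\sqrt K$ are exponentially small in $N$. Fourier inversion completes the proof.
\eop

\subsection{Translation invariance}

Two points $r_1,r_2$ of the structure interact through the grid by way of $\sum_j\phi(r_1-j)\phi(r_2-j)$. For a compactly supported kernel, this cannot be a function of $r_1-r_2$ alone \cite{P}. Condition (P3) secures the property on the diagonal. Off the diagonal we have the following.

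\begin{prop}\label{invariance}
Let $\phi=\phi_z$, $z\in\calZ$. Uniformly in $z$, $r_1$ and $r_2$,
$$\sum_{j\in\Z}\phi(r_1-j)\phi(r_2-j)=(\phi*\phi)(r_1-r_2)+O\big((2/\pi)^{2N}\big).$$
\end{prop}

\pf For $k\ge1$, put
\begin{equation}\label{w}
w_k(x):=\frac{s^2}{|x(2k-x)|}.
\end{equation}
We have $|s|\le|x(2k-x)|$. By symmetry it is enough to check this for $x\le k$. There it follows from $|s|\le\pi|x|/2$, except when $k=1$ and $0\le x\le1$, where $s\le1-(1-x)^2$. Hence $w_k\le|s|\le1$. Also $\int w_k^2=O(k^{-2})$.

For fixed $r_1-r_2$, the sum in the statement is a periodic function of $r_1$ with mean $(\phi*\phi)(r_1-r_2)$. Since $|\hatphi|\le|\widehat B_{m-1}|$, its Fourier coefficients of index $\pm k$ are at most
$$\frac12\int|\hatphi(\pi x)\,\hatphi(\pi(2k-x))|\,dx\le\frac12\Big(\frac2\pi\Big)^{2m-2}\int w_k^2\,dx .$$
Summing over $k$ gives the claim.
\eop

\subsection{The limit of the zeros}

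Whether or not the principal kernel of width $N$ is unique, its zeros are determined in the limit.

\begin{prop}\label{zeros}
Let $\theta_1:=1$. For $k\ge2$, let $\theta_k$ be the unique solution in $(0,1)$ of
$$\pi\cot\frac{\pi\theta}2=\frac1\theta-\frac1{2k-\theta}.$$
Along any sequence of principal kernels $\phi_z$ with $N\to\infty$, we have $z_k\to2k-\theta_k$ for each $k$.
\end{prop}

\pf We first show that $\theta_k$ is the only point at which the function $w_k$ of (\ref{w}) attains its maximum on $(-\infty,k]$. For $k=1$ this follows from $w_1\le|s|$. Let $k\ge2$. If $x\notin[0,1]$ and $s(x)\ne0$, then replacing $x$ by its distance from $2\Z$ increases $w_k$. On $(0,1]$, the function $\log w_k$ is strictly concave, tends to $-\infty$ at $0$, and has a negative derivative at $1$. Its critical point is $\theta_k$.

The equation $\Gamma_k(z)=0$ reads
$$\int_{-\infty}^kw_k^m\,c^{2\eps}\,E_z(x)E_z(2k-x)\,dx=0 .$$
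After normalization, the measures $w_k^mc^{2\eps}dx$ on $(-\infty,k]$ converge to the unit mass at $\theta_k$, and so do their moments. Let $z^*$ be a limit point of the sequence in $\calZ$. Along the corresponding subsequence $E_z\to E_{z^*}$ locally uniformly, and $|E_z(x)|\le2+|x|$. Hence
$$E_{z^*}(\theta_k)\,E_{z^*}(2k-\theta_k)=0 .$$
For $k=1$ this gives $z_1^*=1$. For $k\ge2$ the first factor is positive, and $2k-\theta_k\in(2k-1,2k)$, so $z_k^*=2k-\theta_k$.
\eop

\subsection{\label{example}Example: nonnegative kernels with a two-humped limit}

In \cite{BKKP}, the special second moment is characterized both by smoothness and by being the smallest that keeps the kernel nonnegative. One might therefore expect positivity and the postulates to force a Gaussian shape. They do not, even if only two derivatives are given up.

\begin{thm}\label{humps}
For every sufficiently large $N$ there is a nonnegative Peskin kernel $\psi_N$ of width $N$ and class $C^{m-3}$ such that, with $\sigma^2:=(m-1)/12$,
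$$\sigma\,\psi_N(\sigma y)\longrightarrow\tfrac12(1+y^2)\,g(y)\qquad\hbox{uniformly in }y .$$
\end{thm}

\pf For $z\in\calZ$, put
$$\psi_z:=\phi_z+\tfrac12\sigma^2\phi_z''=\mu^\eps\big(B_{m-1}+\tfrac12\sigma^2B_{m-1}''\big)*\rho_z .$$
Then $\widehat\psi_z(\pi x)=(1-x^2/\tau^2)\,\hatphi_z(\pi x)$, where $\tau^2:=2/(\pi\sigma)^2\to0$. So $\psi_z$ is even, has width $N$, satisfies the linear postulates, and lies in $C^{m-4}$. Since $K/\sigma^2\to1$ and $g+\frac12g''=\frac12(1+y^2)g$, Theorem~\ref{gauss} gives the stated limit, uniformly in $z$.

\smallskip
{\it Positivity.} The proof of Theorem~\ref{gauss} also shows that $\sigma B_{m-1}(\sigma y)\to g(y)$ uniformly, together with two derivatives. Hence, for large $m$, the function $B_{m-1}+\frac12\sigma^2B''_{m-1}$ is positive on $[-2\sigma,2\sigma]$. Moreover, $B''_{m-1}$ is negative at $0$ and positive at $\pm2\sigma$.

A spline has no more sign changes than its sequence of B-spline coefficients \cite[Chapter~XI]{dB}. So $B''_{m-1}=\delta^2B_{m-3}$ has at most two, and it is nonnegative outside $[-2\sigma,2\sigma]$. Thus $\psi_z\ge0$.

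\smallskip
{\it The sum of squares, and smoothness.} Passing from $\phi_z$ to $\psi_z$ multiplies the integrands in (\ref{gamma}) and (\ref{G}), up to nonzero constants, by
$$e(x):=(x^2-\tau^2)\Big(q^2-\frac{\tau^2}{4k^2}\Big),$$
with $k=\infty$ in the case of (\ref{G}). It is enough to show that, for all large $m$,
\begin{equation}\label{Fe}
\int_{-\infty}^kF\,e\,dx>0\qquad\hbox{for every $F$ in Lemma~\ref{sign}.}
\end{equation}
Indeed, the argument of \S\ref{fixsec} then produces $z$ for which $\psi_z$ satisfies (P3). This kernel is nondegenerate by the analogue of (\ref{G}), and Proposition~\ref{extra} raises its smoothness from $C^{m-4}$ to $C^{m-3}$.

To prove (\ref{Fe}), we split $(-\infty,k]$ into three parts. All constants below are independent of $m$, $k$, $a$ and $h$, once $m$ is large.

On $\frac14\le|x|\le\frac74$, the function $e$ lies between two positive constants and has a bounded derivative. So for $t\le\frac34$ the reflection of Step~2 multiplies $e$ by at most a fixed power of $\Lambda$. For large $m$, the factor $\Lambda^{2-2m/3}$ in (\ref{reflect}) absorbs this power, and $Fe$ satisfies the bound with $\Lambda^{-2}$. Since $u\ge1$ on $[0.5,0.7]$, (\ref{amgm}) shows that this part contributes at least a positive constant.

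On $|x|\le\frac14$, the functions $p_a$, $h$ and $e$ are bounded, and $u/q\le\frac{\pi^2}{16}\cdot\frac87<0.71$. This set therefore contributes $O(0.71^m)$. By (\ref{reflect}), so does $\frac74\le|x|\le2$.

On $|x|>2$ we have $0\le e\le x^2q^2$. So the negative part of $Fe$ is at most that of the function $F$ formed with $m-2$ in place of $m$. By (\ref{tail}), its integral is $O((2/3)^m)$. This proves (\ref{Fe}).
\eop

\end{document}
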